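\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\St}{\mathcal S}
\newcommand{\Lin}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{On the differential transcendence of walks\\ in simplices and orthants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\rule{10cm}{1pt}\end{center}

\begin{abstract}
We study weighted walks with small steps in an orthant of dimension $d\geq3$, for step-sets not contained in a half-space. Our main result is that the generating function satisfies no algebraic differential equation in the length variable whenever two of the involutions preserving the Kernel generate an infinite group. The same holds for the two corresponding catalytic variables. This is false in the quadrant, where nine models with an infinite group are known to satisfy such equations. As an application, the walks in a simplex proposed by Mortimer and Prellberg have a differentially transcendental generating function in the limit of large side-length, in every dimension $d\geq3$ and for every choice of positive weights.
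\end{abstract}

\begin{center}\rule{10cm}{1pt}\end{center}

\section{Introduction}

The Kernel method solves a linear functional equation by using the transformations that leave its Kernel unchanged. For walks with small steps in the quadrant, which lead to two catalytic variables, the reach of the method is now known. Each model has a group generated by two involutions \cite{FIM,BMM}, and the generating function is D-finite exactly when this group is finite; see \cite{BMM,KR,DEPR} and the references there. An infinite group does not always prevent a solution. Nine of the $56$ unweighted models with an infinite group satisfy non-linear differential equations \cite{BBMR}. The other $47$ satisfy none, as was shown using the Galois theory of difference equations \cite{DHRS,DHRS0,DH}.

Much less is known in higher dimension. Among the octant models, $10{,}905{,}833$ have an infinite group \cite{BBKM,BKY,KW}, and these are expected not to be D-finite. This has been proved for many models that reduce to the quadrant \cite{DHW}. For the others, the asymptotic approach requires the irrationality of an exponent defined by the Laplacian on a spherical triangle \cite{BPRT}. The group itself is studied in \cite{GHR,EPHR}. We know of no published result on non-linear differential equations for a model that is genuinely three-dimensional.

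A natural test case is due to Mortimer and Prellberg \cite{MP}. They counted walks in a segment and in a triangle, and asked for the solution in a simplex of any dimension, where a step moves one unit from any coordinate to any other. Their question about a bijection with Motzkin paths was answered in \cite{CEM}. The higher-dimensional results of \cite{CEM,HKKO,Eli} concern moves between cyclically adjacent coordinates only, which is a different model once $d\geq3$.

This paper shows that in dimension $d\geq3$ one pair of involutions generating an infinite group already excludes every algebraic differential equation in the length variable. In particular, the nine exceptional quadrant models have no such counterpart in higher dimension, and the simplex problem has no solution of the kind found for the segment and the triangle.

The proof is based on the probability that a walk with drift never leaves the orthant, regarded as a function of the drift. Continuation around the edge where two walls meet gives this function infinitely many branches. A third wall makes these branches appear additively in one of the boundary series. A non-linear equation for that series then yields a linear equation with too many solutions. The exponential change of measure is classical (see \cite{GR}), and the continuation is a real version of the one used in the quadrant \cite{FIM,KR}. Passing from a discrete symmetry of a differential equation to a continuous one is in the spirit of Malgrange's Galois groupoid \cite{Mal}, although we use none of that theory.

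\section{Statement of Results}

Consider walks in $\mathbb N_0^d$ with steps in a set $\St\subset\{-1,0,1\}^d$. Each step $\sigma$ has a weight $w_\sigma>0$, and the weight of a walk is the product of the weights of its steps. Fix a starting point $a\in\mathbb N_0^d$, let $C_n(b)$ be the total weight of the $n$-step walks from $a$ to $b$, and put
\begin{equation}
Q(x;t)=\sum_{n=0}^\infty t^n\sum_{b\in\mathbb N_0^d}C_n(b)\,x^b\;,\qquad x=(x_1,\ldots,x_d)\;.
\end{equation}
Two assumptions are made throughout.
\begin{itemize}
\item[(H1)] The origin is an interior point of the convex hull of $\St$.
\item[(H2)] For every $R$, some walk from $a$ reaches a point with all coordinates above $R$.
\end{itemize}
The first is the usual non-singularity condition. The second says that the walk is not trapped. For $a=0$ it holds as soon as every step occurs in some walk, because walks from the origin can be concatenated.

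The Kernel of the problem is $1-tS(x)$, where
\begin{equation}
S(x)=\sum_{\sigma\in\St}w_\sigma x^\sigma=A_i^-x_i^{-1}+A_i^0+A_i^+x_i
\end{equation}
and $A_i^-,A_i^0,A_i^+$ do not depend on $x_i$. It is invariant under the involution $\varphi_i$ that replaces $x_i$ by $A_i^-/(A_i^+x_i)$ and fixes the other variables. The group of the model is generated by $\varphi_1,\ldots,\varphi_d$.

Let $v$ be one of the variables $x_1,\ldots,x_d,t$. A series $Q$ is \emph{differentially algebraic in $v$} if $F(x,t;Q,\partial_vQ,\ldots,\partial_v^rQ)=0$ for some non-zero polynomial $F$ with complex coefficients. Otherwise it is \emph{differentially transcendental in $v$}, and then it is in particular not D-finite. Our main result is the following.

\begin{theorem}\label{main}
Let $d\geq3$, and suppose that $\varphi_i\varphi_j$ has infinite order. Then $Q(x;t)$ is differentially transcendental in each of the variables $t$, $x_i$ and $x_j$. For every $k\notin\{i,j\}$, the section $Q|_{x_k=0}$ is already differentially transcendental in $x_i$ and in $x_j$.
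\end{theorem}

The hypothesis can usually be checked by comparing two angles. The test below refines the fixed-point and valuation arguments of \cite{BMM}; see also \cite{GHR,EPHR}. Let $x^*$ be the point of $(0,\infty)^d$ where $S$ is minimal. The matrix $H_{ij}=\sum_\sigma w_\sigma\sigma_i\sigma_j(x^*)^\sigma$ is positive definite. Let $\St_{ij}\subset\{-1,0,1\}^2$ be the projection of $\St$ to the coordinates $i$ and $j$. For $\zeta\in\mathbb R^2$ and $k=1,2$, let $m_k^\pm(\zeta)$ be the maximum of $\sigma\cdot\zeta$ over those $\sigma\in\St_{ij}$ with $\sigma_k=\pm1$. Define
\begin{equation}
\Pi=\{\zeta:\sigma\cdot\zeta\leq1\text{ for all }\sigma\in\St_{ij}\}\;,\qquad
\vartheta_{ij}=2\pi\,\frac{\operatorname{area}\big(\Pi\cap\{m_1^+>m_1^-,\ m_2^+>m_2^-\}\big)}{\operatorname{area}(\Pi)}\;.
\end{equation}
The angle $\vartheta_{ij}$ does not depend on the weights.

\begin{prop}\label{angles}
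If $\varphi_i\varphi_j$ has finite order, then this order is the denominator of $\vartheta_{ij}/\pi$, and
\begin{equation}
H_{ij}=-\sqrt{H_{ii}H_{jj}}\,\cos\vartheta_{ij}\;.
\end{equation}
\end{prop}

Now consider the model of \cite{MP}. Walks lie in the simplex of points of $\mathbb N_0^{d+1}$ with coordinate sum $L$, and the step-set $\Omega_d$ consists of all differences of two distinct unit vectors. Fix $a\in\mathbb N_0^d$ with coordinate sum $|a|$. Let $G_L(x;t)$ count the walks starting at $(a,L-|a|)$, with $x$ marking the first $d$ coordinates of the endpoint. The coefficient of $t^n$ is independent of $L$ for $L\geq n+|a|$, so $G_L$ has a limit $G_\infty$. With equal weights and $d\leq2$, this limit is D-finite by the reflection principle.

\begin{corollary}\label{simplex}
Let $d\geq3$, and give the steps of $\Omega_d$ arbitrary positive weights.
\begin{itemize}
\item[(a)] The series $G_\infty(x;t)$ is differentially transcendental in $t$. If the weights are equal, it is also differentially transcendental in every $x_i$.
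\item[(b)] Fix $r$. For all large $L$, the rational function $G_L(x;t)$ satisfies no algebraic differential equation in $t$ of order at most $r$ and of total degree at most $r$ in $t$, $G_L$ and its derivatives, whatever the degree in $x$.
\end{itemize}
\end{corollary}

The formulas of \cite{MP} for a corner start are rational in $x$, an algebraic function $p(t)$, and $p(t)^L$. An expression that is rational in finitely many fixed algebraic functions and their $L$-th powers satisfies equations of bounded order and degree. Part (b) therefore excludes any such expression for $G_L(x;t)$ when $d\geq3$.

For a large class of step-sets, which contains a proportion of all step-sets tending to one as $d\to\infty$, the classification is complete.

\begin{corollary}\label{dichotomy}
Let $d\geq3$, and suppose that every projection $\St_{ij}$ contains the four steps $(\pm1,\pm1)$. If $\varphi_1,\ldots,\varphi_d$ commute, then $Q(x;t)$ is D-finite. Otherwise it is differentially transcendental in $t$.
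\end{corollary}

\section{Proofs}

We first introduce the escape probability, then continue it along the level curves of the Kernel, and finally confront it with a differential equation. Unless stated otherwise, analytic means real-analytic.

\subsection{The Escape Probability}

\subsubsection{Functional Equation}

Call a walk an \emph{exit} if it stays in the orthant until its last step and then leaves it. Its endpoint $b$ has all coordinates at least $-1$, and one or more equal to $-1$. Write $\one=(1,\ldots,1)$, and let $E(x;t)$ count exits, with the monomial $t^nx^{b+\one}$ for length $n$ and endpoint $b$. Appending a step to a walk produces either a walk or an exit, so
\begin{equation}\label{feq}
(1-tS(x))\,x^{\one}Q(x;t)=x^{a+\one}-E(x;t)\;.
\end{equation}
The exits with $b_k=-1$ are counted by
\begin{equation}\label{Ek}
E_k=t\,x^{\one}x_k^{-1}A_k^-\;Q|_{x_k=0}\;,
\end{equation}
which does not depend on $x_k$.

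Suppose that $Q$ satisfies an algebraic differential equation in a variable $v\neq x_k$. Dividing by the largest possible power of $x_k$ and setting $x_k=0$ gives a non-trivial equation for $Q|_{x_k=0}$. By (\ref{Ek}), this proves the following.

\begin{lemma}\label{section}
If $Q$ or $Q|_{x_k=0}$ is differentially algebraic in $v\neq x_k$, then so is $E_k$.
\end{lemma}

\subsubsection{Reflection at a Wall}

For $x$ in $X=(0,\infty)^d$, consider the random walk from $a$ that takes the step $\sigma$ with probability $w_\sigma x^\sigma/S(x)$. Its drift has the coordinates
\begin{equation}
\mu_k(x)=\frac{x_k\partial_kS}{S}=\frac{A_k^+x_k-A_k^-x_k^{-1}}{S}\;.
\end{equation}
The map $\varphi_k$ is an analytic diffeomorphism of $X$. It changes the sign of $\mu_k$, and its fixed set is $\{\mu_k=0\}$.

By (H1), $\log S$ is strictly convex in $\log x$, and its gradient $\mu$ is an analytic diffeomorphism from $X$ onto the interior of the convex hull of $\St$. Hence all sign patterns of $\mu$ occur, and the set
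\[
X_+=\{x\in X:\mu_k(x)>0\text{ for all }k\}
\]
is connected. Its \emph{wall} $W_k$ is the set where $\mu_k=0$ and $\mu_j>0$ for all $j\neq k$.

Now cancel the Kernel by putting $t=1/S(x)$, and define
\begin{equation}
P(x)=x^{a+\one}-E\big(x;1/S(x)\big)\;,\qquad e_k(x)=E_k\big(x;1/S(x)\big)\;,\qquad f_k=e_k+P\;.
\end{equation}
An $n$-step walk from $a$ to $b$ has probability equal to its weight times $x^{b-a}S(x)^{-n}$. So these series converge on $X$, and $P(x)/x^{a+\one}$ is the probability that the random walk never leaves the orthant.

\begin{lemma}\label{reflect}~
\begin{itemize}
\item[(a)] The function $P$ is positive on $X_+$ and zero elsewhere.
\item[(b)] If $\mu_k(x)\neq0$, then $(x;1/S(x))$ is an interior point of the domain of convergence of $E_k$, so $e_k$ is analytic at $x$. The function $f_k$ is analytic wherever $\mu_j\neq0$ for all $j\neq k$.
\item[(c)] Near a point of $W_k$, we have $e_k=f_k$ on the side $\mu_k<0$, and $e_k=f_k\circ\varphi_k$ on the side $\mu_k>0$. Thus $P|_{X_+}$ continues analytically across $W_k$ as the function $f_k-f_k\circ\varphi_k$, which is odd under $\varphi_k$.
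\end{itemize}
\end{lemma}

If $\mu_k\leq0$, the $k$-th coordinate is a non-constant random walk with non-positive mean, and it almost surely becomes negative. If all $\mu_k>0$, every coordinate is almost surely bounded below. The walk then has a positive chance of staying in the orthant when started far enough inside, and (H2) gives (a).

For (b), let $R(x;t)$ count any family of exits with $b_j=-1$. This series has non-negative coefficients and does not depend on $x_j$. Its coefficient of $t^n$ at any $x'\in X$ is at most $(x')^{a+\one}S(x')^n$. If $\mu_j(x)\neq0$, a small change of $x_j$ makes $S$ smaller, and the inequality persists when the other coordinates are increased slightly. So $R$ converges in a complex neighbourhood of $(x;1/S(x))$. This applies to $E_k$ with $j=k$. It also gives the claim for $f_k$, since $E-E_k$ is a sum of such series with $j\neq k$.

For (c), part (a) gives $e_k=f_k$ where $\mu_k<0$. Moreover $e_k\circ\varphi_k=e_k$, because $e_k$ depends on $x_k$ only through $S$. This proves Lemma \ref{reflect}.

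\subsection{The Kernel}

From now on the pair $(i,j)$ is taken to be $(1,2)$, and $y=(x_3,\ldots,x_d)$.

\subsubsection{Ovals}

For fixed $y$, the function $S$ is strictly convex and proper in $(\log x_1,\log x_2)$, with a non-degenerate minimum $s_0(y)$. These minima form the submanifold $Z=\{\mu_1=\mu_2=0\}$, which has codimension two. For $z=(y,s)$ in the connected set $U=\{s>s_0(y)\}$, the curve $S=s$ is a closed convex curve in the logarithmic coordinates. We call it an \emph{oval}. It is an orbit of the Hamiltonian vector field
\begin{equation}
V=(x_2\partial_2S)\,x_1\partial_1-(x_1\partial_1S)\,x_2\partial_2\;,
\end{equation}
with a period $T(z)$ that is analytic in $z$. Let $\alpha$ be $2\pi/T$ times the time elapsed since the point of the oval where $x_2$ is largest. Then $(\alpha,z)\mapsto x$ is an analytic covering of $X\setminus Z$ by $\mathbb R\times U$, with period $2\pi$ in $\alpha$.

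The maps $\varphi_1$ and $\varphi_2$ preserve $S$ and $y$, and reverse the form $d\log x_1\wedge d\log x_2$. They therefore reverse $V$, and act as
\begin{equation}\label{action}
\varphi_1:\alpha\mapsto-\alpha\;,\qquad\varphi_2:\alpha\mapsto2\theta(z)-\alpha\;.
\end{equation}
Here $\theta$ is analytic, $0<\theta<\pi$, and the arc on which $\mu_1>0$ and $\mu_2>0$ is $0<\alpha<\theta$. Thus $\varphi_1\varphi_2$ has finite order exactly when $\theta/\pi$ is a rational constant.

Suppose that this is the case, and fix $y=(x_3^*,\ldots,x_d^*)$. In logarithmic coordinates the area of $\{S\leq s\}$ is $\int_{s_0}^sT\,ds$. So for every $s$, the proportion of this area on which $\mu_1,\mu_2>0$ is $\theta/2\pi$.

As $s\downarrow s_0$, the rescaled region tends to an ellipse for the quadratic form $(H_{ij})_{i,j\leq2}$. The part in question tends to the sector cut out by the two partial derivatives of this form, whose angle in that metric has cosine $-H_{12}/\sqrt{H_{11}H_{22}}$. For $s\to\infty$, put $(\log x_1,\log x_2)=\zeta\log s$. The regions are then uniformly bounded. For almost every $\zeta$ the conditions $S\leq s$ and $\mu_k>0$ become $\zeta\in\Pi$ and $m_k^+>m_k^-$, so $\theta=\vartheta_{12}$ by dominated convergence. This proves Proposition \ref{angles}.

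\subsubsection{Variation of the Angle}

Put $\nu=\pi/\theta$, and let $\nu_3$ and $\nu_s$ be the partial derivatives of $\nu(y,s)$ with respect to $x_3$ and $s$.

\begin{lemma}\label{twist}
If $d\geq3$ and $\varphi_1\varphi_2$ has infinite order, then $\nu_3$ is not identically zero.
\end{lemma}

We use Manin's theorem of the kernel \cite{Man} (see also \cite{CMZ}) in the following form. Take a section of a family of elliptic curves over a complex algebraic curve, with non-constant $j$-invariant. If an elliptic logarithm of the section is locally a constant multiple of a period, then the section has finite order.

Choose $x^0\in Z$ with $\mu_3(x^0)>0$, so that $s_0$ is strictly increasing in $x_3$ there. Fix $s=S(x^0)$ and the coordinates $x_4^0,\ldots,x_d^0$, and let $x_3$ vary. For real $x_3$ slightly below $x_3^0$, the closure of the complex curve $S=s$ in $\mathbb P^1\times\mathbb P^1$ is smooth of genus one, since the quadrant model is non-singular \cite{FIM,DR}. It is a double cover of the $x_2$-line, branched at the four zeros of the quartic form
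\[
x_2^2\left(s-A_1^0-2\sqrt{A_1^+A_1^-}\right)\left(s-A_1^0+2\sqrt{A_1^+A_1^-}\right)\;.
\]
At $x_3=x_3^0$ this form has a zero of order exactly two at $x_2^0$. Indeed, the first bracket equals $s-\min_{x_1}S$ and has a non-degenerate maximum there, and the second bracket is positive. So two branch points merge away from the other two, and the $j$-invariant is unbounded as $x_3\uparrow x_3^0$.

The map $\varphi_2\varphi_1$ acts on these curves as a translation, and defines a section of the Jacobian family. For the holomorphic differential dual to $V$, the number $T$ is a period, and by (\ref{action}) $T\theta/\pi$ is a logarithm of the section. If $\nu_3\equiv0$, Manin's theorem shows that $\theta/\pi$ is rational for $x_3$ slightly below $x_3^0$. As $x^0$ varies, the points obtained fill an open subset of $U$. So $\theta/\pi$ is a rational constant, and $\varphi_1\varphi_2$ has finite order. This proves Lemma \ref{twist}.

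\subsubsection{Continuation around an Edge}

Near a point of $Z$ at which $\mu_3,\ldots,\mu_d$ are positive, there is a connected open set $U_0\subset U$ whose ovals lie entirely in $\{\mu_k>0\text{ for all }k\geq3\}$. For $z\in U_0$, the arc $0<\alpha<\theta$ lies in $X_+$, with its ends on $W_1$ and $W_2$. By Lemma \ref{reflect}(c) and (\ref{action}), repeated odd reflection continues $P$ from these arcs to an analytic function
\begin{equation}
P_0=p(\beta,z)\;,\qquad\beta=\nu\alpha\;,
\end{equation}
on $\mathbb R\times U_0$. The function $p$ is odd and $2\pi$-periodic in $\beta$, and positive for $0<\beta<\pi$. In particular
\begin{equation}
h(z)=\int_0^\pi p(\beta,z)\sin\beta\,d\beta>0\;.
\end{equation}
Going $n$ times around the oval, that is, replacing $\alpha$ by $\alpha+2\pi n$, turns $P_0$ into the branch
\begin{equation}
P_n=p(\beta+2\pi n\nu,z)\;.
\end{equation}
The next lemma interpolates between these branches.

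\begin{lemma}\label{flow}
Suppose that $\nu$ is not constant. Let $\Phi[u]$ be a polynomial in $u$ and its partial derivatives, with analytic coefficients on an open subset of $\mathbb R\times U_0$. If $\Phi[P_n]=0$ for all $n\in\mathbb Z$, then
\begin{equation}\label{flow1}
\Phi\big[p(\beta+c+\lambda\nu,z)\big]=0\qquad\text{for all }c,\lambda\in\mathbb R\;.
\end{equation}
If $\Phi$ is linear, then also
\begin{equation}\label{flow2}
\Phi\big[h\,\mathrm e^{\mathrm i\beta+\mathrm i\lambda\nu}\big]=0\qquad\text{for all }\lambda\in\mathbb R\;.
\end{equation}
\end{lemma}

Fix a point at which $\nu$ takes an irrational value $\nu_0$, and let $R(\lambda,c)$ be the value at this point of $\Phi[p(\beta+c+\lambda(\nu-\nu_0),z)]$. By the chain rule, $R$ is a polynomial in $\lambda$ whose coefficients are continuous $2\pi$-periodic functions of $c$. By assumption, $R(2\pi n,2\pi n\nu_0)=0$ for all $n$. Given $c$, let $n\to\infty$ along a sequence with $2\pi n\nu_0\to c$ modulo $2\pi$. This shows that the top coefficient of $R$ vanishes at $c$, and hence $R\equiv0$. Such points are dense because $\nu$ is analytic and not constant, which gives (\ref{flow1}). Multiplying by $\mathrm e^{-\mathrm ic}$ and integrating over $0\leq c\leq2\pi$ gives (\ref{flow2}). This proves Lemma \ref{flow}.

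\subsection{Differential Equations}

Assume now that $d\geq3$ and that $\varphi_1\varphi_2$ has infinite order. By Lemma \ref{twist}, $\nu$ is not constant.

\subsubsection{Linearisation}

Suppose that $E_k$ is differentially algebraic in a variable $v\neq x_k$. Choose an equation $F(x,t;Y_0,\ldots,Y_r)=0$ for it, not involving $x_k$, of least order $r$ and then of least degree in $Y_r$. By minimality, $\partial F/\partial Y_r$ does not vanish on $E_k$.

Where $\mu_k\neq0$, the functions $x_j$ $(j\neq k)$ and $t=1/S$ are local coordinates on $X$. Let $D$ be the partial derivative with respect to $v$ in these coordinates. It is a rational vector field, regular where $\mu_k\neq0$. For a function $u$ on $X$ write
\begin{equation}
F[u]=F(x,1/S;u,Du,\ldots,D^ru)\;,\qquad
\Lin_u=\sum_{j=0}^r\frac{\partial F}{\partial Y_j}[u]\,D^j\;.
\end{equation}
The operator $\Lin_u$ is the linearisation of $F$ at $u$. Since $\varphi_k$ fixes each of the coordinates just used,
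\begin{equation}\label{equiv}
F[u]\circ\varphi_k=F[u\circ\varphi_k]\;,\qquad
(\Lin_ug)\circ\varphi_k=\Lin_{u\circ\varphi_k}(g\circ\varphi_k)\;.
\end{equation}
By Lemma \ref{reflect}(b), $F[e_k]=0$ wherever $\mu_k\neq0$. The leading coefficient $\ell$ of $\Lin_{e_k}$ is the restriction of a non-zero holomorphic function on the connected domain of convergence of $E_k$. So $\ell$ vanishes on no open set.

\subsubsection{The Third Wall}

Take $k=3$, and regard $\nu=\nu(y,S(x))$ as a function on $X\setminus Z$.

\begin{prop}\label{key}
If $E_3$ is differentially algebraic in $v\neq x_3$, then $D\nu\equiv0$.
\end{prop}

The proof has four steps. We use repeatedly that removing a closed submanifold of codimension two does not disconnect an open set.

\emph{Step 1: the equation holds for $e_3+P$.} Near a point of $W_3$, the analytic function $f_3$ equals $e_3$ on the side $\mu_3<0$. So $F[f_3]=0$ on both sides, and by analytic continuation
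\begin{equation}\label{step1}
F[e_3+P]=0\qquad\text{on }X_+\;.
\end{equation}

\emph{Step 2: linearisation at $f_3$.} The ovals over $U_0$ lie in $\{\mu_3>0\}$, where $e_3$ and the coefficients of $F$ and $D$ are analytic and single-valued. Continuing (\ref{step1}) around these ovals gives $F[e_3+P_n]=0$ for all $n$. By (\ref{flow1}),
\[
F\big[e_3+p(\beta+c,z)\big]=0\qquad\text{for all }c\;.
\]
Let $\xi$ be the derivative with respect to $\beta$ at fixed $z$. Thus $\xi=(T/2\pi\nu)V$, which is a single-valued, nowhere vanishing, analytic vector field on $X\setminus Z$. Differentiating at $c=0$ gives
\begin{equation}\label{step2}
\Lin_{f_3}(\xi P)=0\;,
\end{equation}
first on the arcs $0<\alpha<\theta$ over $U_0$, and then on all of $X_+$.

\emph{Step 3: linearisation at $e_3$.} Let $\eta$ be the image of $\xi$ under $\varphi_3$, so that $\eta u=(\xi(u\circ\varphi_3))\circ\varphi_3$. It is analytic and nowhere zero on $X\setminus\varphi_3(Z)$. Like $\xi$, it annihilates $S$ and $x_4,\ldots,x_d$.

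Near a point of $W_3$, equation (\ref{step2}) reads $\Lin_{f_3}\big(\xi(f_3-f_3\circ\varphi_3)\big)=0$, and in this form it holds on both sides of the wall. Composing with $\varphi_3$ and using (\ref{equiv}) gives
\[
\Lin_{f_3\circ\varphi_3}\big(\eta(f_3\circ\varphi_3-f_3)\big)=0\;.
\]
On the side $\mu_3>0$ we have $f_3\circ\varphi_3=e_3$ by Lemma \ref{reflect}(c). Therefore
\begin{equation}\label{step3}
\Lin_{e_3}(\eta P)=0\qquad\text{on }X_+\setminus\varphi_3(Z)\;.
\end{equation}

\emph{Step 4: too many solutions.} The operator in (\ref{step2}) depends on the branch of $P$ through $f_3$, but the operator in (\ref{step3}) does not. It is single-valued along the ovals over $U_0$, away from $\varphi_3(Z)$. Continuing (\ref{step3}) gives $\Lin_{e_3}(\eta P_n)=0$ for all $n$, and (\ref{flow2}) yields
\begin{equation}\label{step4}
\mathrm e^{-\mathrm i\lambda\nu}\,\Lin_{e_3}\Big(\eta\big(h\,\mathrm e^{\mathrm i\beta}\,\mathrm e^{\mathrm i\lambda\nu}\big)\Big)=0\qquad\text{for all }\lambda\;.
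\end{equation}
The left side is a polynomial in $\mathrm i\lambda$. Its coefficient of $(\mathrm i\lambda)^{r+1}$ is $\ell\,(D\nu)^r(\eta\nu)\,h\,\mathrm e^{\mathrm i\beta}$.

Suppose that $D\nu\not\equiv0$. Then $\eta\nu\equiv0$. The coefficient of $(\mathrm i\lambda)^r$ in (\ref{step4}) is now $\ell\,(D\nu)^r\,\eta(h\,\mathrm e^{\mathrm i\beta})$, so $\eta(h\,\mathrm e^{\mathrm i\beta})\equiv0$. As $h$ is positive and $\eta$ is real, this forces $\eta\beta\equiv0$. Also $\eta\nu=\nu_3\,\eta x_3$, so Lemma \ref{twist} gives $\eta x_3\equiv0$. Thus $\eta$ annihilates all of the local coordinates $\beta,x_3,\ldots,x_d,S$, although it is nowhere zero. This contradiction proves Proposition \ref{key}.

If $v=x_i$ with $i\in\{1,2\}$, then $D$ annihilates $S$ and $x_4,\ldots,x_d$, and
\[
D\nu=\nu_3\,Dx_3=-\nu_3\,\partial_iS/\partial_3S\not\equiv0\;.
\]
So $E_3$ is differentially transcendental in $x_1$ and in $x_2$. The index $3$ may be replaced by any $k\geq3$. With Lemma \ref{section}, this proves all statements of Theorem \ref{main} about $x_i$ and $x_j$.

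If $v=t$, then $D$ is a non-zero multiple of $\partial_3$. So $Q$ is differentially transcendental in $t$ unless
\begin{equation}\label{special}
\nu_3+\nu_s\,\partial_3S\equiv0\;.
\end{equation}

\subsubsection{The Remaining Case}

Condition (\ref{special}) does occur, for instance when $S$ is the sum of a function of $(x_1,x_2)$ and a function of $y$. Assume that it holds and that $Q$ is differentially algebraic in $t$. We derive a contradiction from $E_1$ instead of $E_3$.

By (\ref{special}) and Lemma \ref{twist}, $\nu_s\not\equiv0$, and $\partial_3S$ is constant on each oval. In terms of the Poisson bracket in $(\log x_1,\log x_2)$, this says that
\[
0=\{S,x_3\partial_3S\}=2\{A_3^-,A_3^+\}+x_3\{A_3^0,A_3^+\}-x_3^{-1}\{A_3^0,A_3^-\}\;.
\]
So all three brackets on the right vanish. Fix $x_4,\ldots,x_d$. The functions of $(x_1,x_2)$ obtained from $S$ for different values of $x_3$ then have the same level curves, and $A_3^\pm$ are constant on these curves. The corresponding fields $V$ differ by a factor that is constant on each curve, so $\alpha$ and $\theta$ do not change when only $x_3$ changes. Consequently $\mu_3$ is a function of $z$, and $\varphi_3$ acts as $(\alpha,z)\mapsto(\alpha,\iota z)$ for an involution $\iota$ that preserves $\nu$.

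Near a point where $\mu_1=\mu_2=\mu_3=0$ and all other $\mu_k$ are positive, choose an oval on which $\mu_3=0$. Let $U_1\subset U$ be a small $\iota$-invariant neighbourhood of it, whose ovals lie in $\{\mu_k>0\text{ for all }k\geq4\}$. We may assume that $\mu_3=0$ cuts $U_1$ into two connected halves $U_1^+$ and $U_1^-$, labelled by the sign of $\mu_3$. Take $U_0=U_1^+$, and extend $p$ to $\mathbb R\times U_1$ by $p(\beta,\iota z)=-p(\beta,z)$. By Lemma \ref{reflect}(c), it is analytic across $\mu_3=0$ wherever $\beta\notin\pi\mathbb Z$. So each $P_n$ is analytic on $\mathbb R\times U_1$ outside a submanifold of codimension two.

By Lemma \ref{section}, $E_1$ is differentially algebraic in $t$. Define $F$, $D$, $\Lin$ and $\ell$ as before, now with $k=1$ and $v=t$. On the connected set $B=\{0<\alpha<\theta,\ z\in U_1\}$, the function $e_1$ is analytic. Let $\Lambda$ be the set of integer combinations $g$ of the $P_n$ for which $F[e_1+g]=0$ on $B$. Then $0\in\Lambda$. Write $\tau$ for the shift $\alpha\mapsto\alpha+2\pi$, so that $\tau P_n=P_{n+1}$. There are two ways of going around an oval.

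Over $U_1^-$ we have $P=0$, so $e_1=f_1$. Since $\mu_1$ and $\mu_2$ have no common zero on an oval, Lemma \ref{reflect}(b) shows that $e_1$ is analytic on the whole oval. Continuation around it gives
\begin{equation}\label{loop1}
g\in\Lambda\iff\tau g\in\Lambda\;.
\end{equation}
Over $U_1^+$ the same reasoning shows that $e_1$ is analytic on the oval except at $\alpha\in2\pi\mathbb Z$, where the oval meets $W_1$. It equals $f_1-P_0$ for small $\alpha>0$, and $f_1$ for small $\alpha<0$. So $e_1+g$ continues from $0<\alpha<2\pi$ to $-2\pi<\alpha<0$ as $e_1+g-P_0$, and
\begin{equation}\label{loop2}
g\in\Lambda\iff\tau^{-1}(g-P_0)\in\Lambda\;.
\end{equation}

Together, (\ref{loop1}) and (\ref{loop2}) give $mP_n\in\Lambda$ for all integers $m$ and $n$. The expression $F[e_1+mP_n]$ is a polynomial in $m$, so its linear term vanishes: $\Lin_{e_1}P_n=0$ for all $n$. By (\ref{flow2}), $\Lin_{e_1}$ annihilates $h\,\mathrm e^{\mathrm i\beta+\mathrm i\lambda\nu}$ for all $\lambda$ on the part of $B$ over $U_1^+$. The top coefficient in $\lambda$ gives $\ell\,(D\nu)^rh\equiv0$. But $D$ is now a multiple of $\partial_1$, and $D\nu=\nu_s\,DS\not\equiv0$. This contradiction completes the proof of Theorem \ref{main}.

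\subsubsection{Further Results}

Deleting the last coordinate identifies $G_\infty$ with the series $Q$ of an orthant model, which satisfies (H1) and (H2). The non-zero steps of each projection $\St_{ij}$ are $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. So $\Pi$ is a hexagon of area $3$. The conditions $m_k^+>m_k^-$ read $2\zeta_1>\zeta_2$ and $2\zeta_2>\zeta_1$, and cut out an area $1/2$. Hence $\vartheta_{ij}=\pi/3$.

If $\varphi_1\varphi_2$, $\varphi_1\varphi_3$ and $\varphi_2\varphi_3$ all had finite order, Proposition \ref{angles} would give
\[
\det(H_{ij})_{i,j\leq3}=H_{11}H_{22}H_{33}\det\begin{pmatrix}1&-\frac12&-\frac12\\[2pt]-\frac12&1&-\frac12\\[2pt]-\frac12&-\frac12&1\end{pmatrix}=0\;.
\]
This is impossible, as $H$ is positive definite. So Theorem \ref{main} applies, whatever the weights. For unit weights, $x^*=\one$, $H_{ii}=2d$ and $H_{ij}=-2$. Since $1/d\neq\cos(\pi/3)$, every product $\varphi_i\varphi_j$ with $i\neq j$ has infinite order. This proves Corollary \ref{simplex}(a).

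For part (b), take the finitely many monomials of degree at most $r$ in $t,Q,\ldots,\partial_t^rQ$. They are linearly independent over $\mathbb C(x)$. So the matrix of their Taylor coefficients in $t$ has a non-zero maximal minor, which is a polynomial in $x$. This minor involves only finitely many coefficients of $Q$, and is unchanged when $Q$ is replaced by $G_L$ with $L$ large. This proves Corollary \ref{simplex}(b).

Under the hypothesis of Corollary \ref{dichotomy}, $\Pi=\{|\zeta_1|+|\zeta_2|\leq1\}$ and $\vartheta_{ij}=\pi/2$. By Proposition \ref{angles}, two generators either commute or have a product of infinite order. If the latter happens for some pair, Theorem \ref{main} applies.

If all generators commute, we use the orbit-sum method of \cite{BMM,BBKM}. Put $R_i=A_i^-/A_i^+$. Comparing the $i$-th coordinates of $\varphi_i\varphi_j$ and $\varphi_j\varphi_i$ gives $R_i\circ\varphi_j=R_i$. Write $j\prec i$ if $R_i$ depends on $x_j$. This relation is irreflexive. It is also transitive. For if $k\prec j$ and $R_i$ does not depend on $x_k$, then varying $x_k$ in $R_i\circ\varphi_j=R_i$ changes only the value substituted for $x_j$, so $R_i$ does not depend on $x_j$. We may therefore number the variables so that $R_i$ depends only on $x_1,\ldots,x_{i-1}$.

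For $I\subset\{1,\ldots,d\}$, the product $\varphi_I$ of the $\varphi_i$ with $i\in I$ replaces $x_i$ by $R_i/x_i$ for each $i\in I$. The series $E$ is a sum of series that each omit one variable, so it cancels in the alternating sum of (\ref{feq}), and
\begin{equation}
\sum_I(-1)^{|I|}\,(x^{\one}Q)\circ\varphi_I=\frac{1}{1-tS}\prod_{i=1}^d\Big(x_i^{a_i+1}-(R_i/x_i)^{a_i+1}\Big)\;.
\end{equation}
Expand both sides in $\mathbb C((x_1))\cdots((x_d))[[t]]$. A term with $I\neq\emptyset$ contains only negative powers of $x_{\max I}$. So $x^{\one}Q$ is the positive part of an expansion of a rational function. Such a series is D-finite \cite{Lip,BBKM}, which proves Corollary \ref{dichotomy}.

\section{Conclusion and Open Problems}

\subsection{The Role of the Dimension}

In the quadrant, the function $P$ has the same infinitely many branches, and for nine models it is nevertheless differentially algebraic. There every loop around the edge crosses both walls, and changes both boundary series together with $P$. From dimension three onwards, a loop can change $P$ while leaving the boundary series $e_3$ alone. This is why Theorem \ref{main} needs no analogue of the decoupling condition of \cite{BBMR,DHRS}, and holds for all weights and all starting points satisfying (H2).

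\subsection{Other Models}

The hypothesis of Theorem \ref{main} concerns two generators, and is formally stronger than the infiniteness of the whole group. We know of no model satisfying (H1) for which the two conditions differ, but we have proved their equivalence only in the settings of Corollaries \ref{simplex} and \ref{dichotomy}. Our argument says nothing about finite groups, such as those of the $170$ octant models singled out in \cite{BKY}. It also does not treat step-sets contained in a half-space.

\subsection{Fixed Values of the Catalytic Variables}

The minors used in the proof of Corollary \ref{simplex}(b) give slightly more. Under the hypothesis of Theorem \ref{main}, the one-variable series $t\mapsto Q(x;t)$ is differentially transcendental for every $x\in\mathbb C^d$ outside a countable union of algebraic hypersurfaces. We cannot show that a given point, such as $x=0$ or $x=\one$, lies outside this union. For the triangle it is precisely at $x=\one$ that the generating function simplifies \cite{MP}. Whether $G_\infty(\one;t)$ is differentially transcendental for $d\geq3$ remains open.

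\end{document}
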